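\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}

\title{\large\bf The Codegree Threshold for $\lambda$-Choosability\\ up to a Polynomial Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a partition $\lambda=\{k_1,\ldots,k_q\}$ of size $|\lambda|$, let $f(\lambda)$ be the least $d$ such that no graph of minimum $q$-codegree at least $d$ is $\lambda$-choosable. Fang and Xu proved that $f(\lambda)\leq2^{(2q+o(1))|\lambda|}$ for fixed $q$, and found the exponential growth rate when all parts are equal. We determine $f(\lambda)$ up to a polynomial factor for every partition. If $D(\lambda)$ is the unique $x>1$ with $x\prod_j(1-x^{-1/k_j})^{k_j}=1$, then
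\[
 \frac{D(\lambda)}{q+1}\leq f(\lambda)=O\bigl(q^8|\lambda|^2D(\lambda)\bigr),
\]
with an absolute implied constant. The result is new even for $q=1$, where it says that a $k$-choosable graph has average degree $O(k^22^k)$. Thus every graph of average degree $d$ has choice number at least $\log_2d-2\log_2\log_2d-O(1)$. This sharpens the bound $(1-o(1))\log_2d$ of Saxton and Thomason, and any improvement in the order of $k^22^k$ would improve Erd\H{o}s's 1964 bound for Property~B.
\end{abstract}

\section{Introduction}

Graphs are finite and simple throughout, and $[q]$ stands for $\{1,\ldots,q\}$.

Following Vizing~\cite{Vizing} and Erd\H{o}s, Rubin and Taylor~\cite{ERT}, a graph $G$ is $k$-choosable if it can be properly colored from any lists of size $k$ given to its vertices. The least such $k$ is the choice number $\ch(G)$. It was shown in~\cite{ERT} that $\ch(K_{d,d})=(1+o(1))\log_2d$. Alon~\cite{Alon} found that large degree alone forces a logarithmic choice number, with the bound $(1/2-o(1))\log_2d$ for average degree $d$. Saxton and Thomason~\cite{ST} raised this to $(1-o(1))\log_2d$ by means of containers. In other words, a $k$-choosable graph has average degree at most $2^{(1+o(1))k}$. This is the best bound we know of in the literature; see~\cite{GuXu} for a recent application.

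Zhu~\cite{Zhu} refined choosability as follows. Let $\lambda=\{k_1,\ldots,k_q\}$ be a partition and write $|\lambda|=\sum_jk_j$. In a $\lambda$-assignment, the colors come from disjoint pools $X_1,\ldots,X_q$, and every list has exactly $k_j$ colors from $X_j$. A graph is $\lambda$-choosable if every $\lambda$-assignment admits a proper coloring from the lists. We write $\{k\star q\}$ for $q$ parts equal to $k$.

Fang and Xu~\cite{FX} discovered the analogue of Alon's theorem in this setting. For a graph $G$ with at least $q$ vertices, let $\delta_q(G)$ be the smallest number of common neighbors of $q$ distinct vertices. Let $f(\lambda)$ be the least $d$ such that no graph with $\delta_q(G)\geq d$ is $\lambda$-choosable. For fixed $q$, they proved
\begin{equation}\label{eq:FX}
 \frac{(1+1/q)^{|\lambda|}}{q+1}\leq f(\lambda)\leq2^{(2q+o(1))|\lambda|}
 \quad\text{and}\quad
 f(\{k\star q\})=\rho_q^{-(1+o(1))k},
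\end{equation}
where $\rho_q\in(0,1)$ solves $x=(1-x)^q$. For unequal parts this leaves an exponential gap.

We close the gap for all partitions. Let $D(\lambda)$ be the solution $x>1$ of
\begin{equation}\label{eq:D}
 x\prod_{j=1}^q\bigl(1-x^{-1/k_j}\bigr)^{k_j}=1.
\end{equation}
The left side increases strictly from $0$ to $\infty$, so the solution exists and is unique. The left side is at most $1$ at $x=2^{k_j}$ and at least $1$ at $x=2^{|\lambda|}$. Hence
\begin{equation}\label{eq:Drange}
 2^{\max_jk_j}\leq D(\lambda)\leq2^{|\lambda|}.
\end{equation}
Substitution shows that $D(\{k\star q\})=\rho_q^{-k}$, and in particular $D(\{k\})=2^k$.

Our upper bounds need less than a codegree condition. For a positive integer $d$, call a nonempty family $\cQ$ of $(q+1)$-cliques \emph{$d$-rich} if each $q$-set that lies in a member of $\cQ$ lies in at least $d$ members. If $\delta_q(G)\geq d$, then $G$ contains a $(q+1)$-clique, found greedily, and its $(q+1)$-cliques form a $d$-rich family. Such a family also exists if $G$ has a $q$-clique and has at least $d$ times as many $(q+1)$-cliques as $q$-cliques. To find it, repeatedly discard the members containing a $q$-set that violates the condition.

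\begin{theorem}\label{thm:uniform}
Let $\lambda$ be a partition with $q$ parts. If a $\lambda$-choosable graph has a $d$-rich family of $(q+1)$-cliques, then
\[
 d\leq2592\,(q+1)|\lambda|^3(1+\ln|\lambda|)\,D(\lambda).
\]
In particular, $f(\lambda)\leq2600\,(q+1)|\lambda|^3(1+\ln|\lambda|)\,D(\lambda)$.
\end{theorem}

As in~\cite{FX}, the lower bounds come from complete multipartite graphs.

\begin{proposition}\label{prop:lower}
Every partition $\lambda$ with $q$ parts satisfies $f(\lambda)\geq D(\lambda)/(q+1)$. Moreover, if $h\geq4$ is even and $\lambda=\{h,2,\ldots,2\}$ has $q=2^{h/2-2}$ parts, then $f(\lambda)\geq qD(\lambda)/4$.
\end{proposition}

Combining these two results with~\eqref{eq:Drange} gives the growth rate of $f$.

\begin{corollary}\label{cor:rate}
Uniformly over all partitions with $|\lambda|\geq2$,
\[
 \ln f(\lambda)=\ln D(\lambda)+O(\ln|\lambda|).
\]
In particular, $f(\lambda)=D(\lambda)^{1+o(1)}$ as $|\lambda|\to\infty$ with $q$ fixed.
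\end{corollary}

For example, $f(\{2h,h\})$ grows like $(4.546\ldots)^h$, whereas~\eqref{eq:FX} places the base between $3.375$ and $4096$. The error term in Corollary~\ref{cor:rate} has the right order in both directions. On one side this follows from the second part of Proposition~\ref{prop:lower}. On the other, $f(\{1\star q\})=1$ while $D(\{1\star q\})\sim q/\ln q$.

Our main result lowers the power of $|\lambda|$ to two.

\begin{theorem}\label{thm:main}
Let $\lambda$ be a partition with $q$ parts. If a $\lambda$-choosable graph has a $d$-rich family of $(q+1)$-cliques, then $d=O(q^8|\lambda|^2D(\lambda))$. In particular,
\[
 f(\lambda)=O\bigl(q^8|\lambda|^2D(\lambda)\bigr).
\]
The implied constants are absolute.
\end{theorem}

Let $\ch^{(q)}(G)$ be the least $k$ for which $G$ is $\{k\star q\}$-choosable. The leading term in the next bound is due to~\cite{FX}, and for $q=1$ to~\cite{ST}.

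\begin{corollary}\label{cor:choice}
For fixed $q$, every graph $G$ with $\delta_q(G)=d\geq3$ satisfies
\[
 \ch^{(q)}(G)\geq\frac{\ln d-2\ln\ln d}{\ln(1/\rho_q)}-O_q(1).
\]
Every graph of average degree $d\geq3$ satisfies
\[
 \ch(G)\geq\log_2d-2\log_2\log_2d-O(1).
\]
\end{corollary}

\begin{proof}
Let $k=\ch^{(q)}(G)$. By Theorem~\ref{thm:main}, $d=O_q(k^2\rho_q^{-k})$. We may assume that $k\leq\ln d/\ln(1/\rho_q)$. Then $d=O_q(\rho_q^{-k}\ln^2d)$, and we take logarithms. For the second statement, apply the case $q=1$ to a subgraph of minimum degree at least $d/2$.
\end{proof}

The exponent two is where the problem meets Property~B. Let $m(k)$ be the least number of edges in a $k$-uniform hypergraph that is not $2$-colorable. The graph $K_{n,n}$ is $k$-choosable when $2n<m(k)$~\cite{ERT}, so $f(\{k\})\geq m(k)/2$. The best known bounds on $m(k)$ are $\Omega(2^k\sqrt{k/\ln k})$, by Radhakrishnan and Srinivasan~\cite{RS}, and $O(k^22^k)$, by Erd\H{o}s~\cite{Erdos}; see~\cite{RK} for a recent account. Theorem~\ref{thm:main} puts $f(\{k\})$ between the same two bounds. Hence the least choice number of a graph of average degree at least $d$ is $\log_2d-\Theta(\log\log d)$. We do not determine $f(\lambda)$ up to a constant factor, and an upper bound $o(k^22^k)$ for $q=1$ would improve Erd\H{o}s's theorem. Nor do we find the best dependence on $q$.

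Our proofs use random lists from a palette of quadratic size, as in~\cite{Erdos,Alon}. They also use containers, which go back to Kleitman and Winston~\cite{KW} and Sapozhenko~\cite{Sap} and were developed in~\cite{BMS,ST}. Scanning the vertices by decreasing weight is an idea of~\cite{ST}. From~\cite{FX} we take the weighting by clique counts and the convexity argument that we adapt in Lemma~\ref{lem:array}. The new ingredients are an entropy inequality that records a vertex only when its list misses all available colors, and a way to replace accurate containers by ones with a much shorter description.

Section~\ref{sec:lower} contains the proof of Proposition~\ref{prop:lower}. Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:uniform}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

Write $D=D(\lambda)$. Let $G$ be the complete $(q+1)$-partite graph with parts $V_0,\ldots,V_q$ of size $N$, so that $\delta_q(G)=N$. Let $L$ be a $\lambda$-assignment with pools $X_1,\ldots,X_q$.

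Suppose that $(q+1)N<D$. Independently for each color of $X_j$, reserve it for $V_0$ with probability $D^{-1/k_j}$, and for $V_j$ otherwise. Say that a vertex \emph{fails} if no color in its list is reserved for its part. A vertex of $V_j$ with $j\geq1$ fails with probability $1/D$. By~\eqref{eq:D}, so does a vertex of $V_0$. Hence in some outcome no vertex fails, and $G$ is colorable from $L$. Taking $N=\lceil D/(q+1)\rceil-1$ gives the first bound. If this number is zero, use $K_q$ instead.

For the second bound, let $k_1=h$ and $N=q2^{h-1}-1$. Reserve each color of $X_1$ for $V_0$ or $V_1$ uniformly at random. The expected number of failing vertices in $V_0\cup V_1$ is $2N2^{-h}<q$, so in some outcome there are at most $q-1$. Color them from distinct pools among $X_2,\ldots,X_q$. For $j\geq2$, at most one color of $X_j$ has now been used, so $V_j$ can be colored from $X_j$. Thus $f(\lambda)\geq q2^{h-1}$. At $x=2^{h+1}$, the left side of~\eqref{eq:D} is at least $2(1-2q2^{-h/2})=1$. Therefore $D\leq2^{h+1}$, and the bound follows.

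\section{Proof of Theorem~\ref{thm:uniform}}\label{sec:uniform}

In this section and the next, $G$ is $\lambda$-choosable and $\cQ$ is a $d$-rich family of $(q+1)$-cliques in $G$. A \emph{clique} always means a member of $\cQ$, and we delete the vertices that lie in no clique. We write
\[
 k=|\lambda|,\qquad r=q+1\leq2k,\qquad D=D(\lambda),\qquad Q=|\cQ|.
\]

\subsection{Flags, bundles and random lists}

A \emph{flag at $v$} is a pair $(K,v)$ with $v\in K\in\cQ$. Its \emph{face} is the $q$-set $K-v$. Let $\mu(v)$ be the number of flags at $v$, and let $\mu(W)=\sum_{v\in W}\mu(v)$. Then $\mu(V(G))=rQ$. Fix an order $<$ of the vertices along which $\mu$ is nonincreasing. The word \emph{earlier} refers to this order.

Each face belongs to at least $d$ flags. We may therefore partition the flags into \emph{bundles}, each consisting of between $d$ and $2d$ flags with a common face. There are at most $rQ/d$ bundles, and distinct flags at one vertex lie in distinct bundles. We shall repeatedly use the following fact. If $(K,v)$ and $(K',u)$ lie in one bundle, then $K'=K-v+u$, so $u$ is adjacent to every vertex of $K-v$.

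Take disjoint pools $X_j$ with $|X_j|=(8k+1)k_j$. Let $X$ be their union and $t=|X|\leq9k^2$. Choose the lists $L(v)$ independently and uniformly among the subsets of $X$ having $k_j$ colors in each $X_j$. For every outcome fix a proper $L$-coloring $\phi$, and let $I_c=\phi^{-1}(c)$.

For a fixed $Y\subseteq X$, let $p(Y)$ be the probability that a random list is disjoint from $Y$. The \emph{overlap} of sets $Y_0,\ldots,Y_q$ is $\sum_i|Y_i|-|\bigcup_iY_i|$. The next lemma is where $D$ enters. It is proved in Subsection~\ref{subsec:array}.

\begin{lemma}\label{lem:share}
Suppose that $Y_0,\ldots,Y_q\subseteq X$ have overlap at most $k$, and that $\ell$ colors of $X$ belong to none of them. Then
\[
 \sum_{i=0}^qp(Y_i)\geq\frac{1}{2D}\exp\Bigl(\frac{\ell}{8rk}\Bigr).
\]
\end{lemma}

\subsection{An entropy lemma}

Let $H$ denote Shannon entropy with natural logarithms. If $Z$ takes values in a finite set $\Omega$ and $g:\Omega\to\mathbb R$, then Jensen's inequality gives
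\begin{equation}\label{eq:gibbs}
 H(Z)\leq\Ex g(Z)+\ln\sum_{z\in\Omega}e^{-g(z)}.
\end{equation}

Suppose that each vertex $v$ has a set $A(v)\subseteq X$ of \emph{available} colors, which may depend on $L$. Define
\[
 A_c=\{v:c\in A(v)\},\qquad U=\{v:L(v)\cap A(v)=\varnothing\},\qquad U_c=U\cap I_c.
\]
Let $y(v)=\phi(v)$ if $v\in U$, and let $y(v)=*$ otherwise. The overlap of a clique $K$ is that of the sets $A(v)$ with $v\in K$. It equals $\sum_c\max\{|K\cap A_c|-1,0\}$. Note also that
\begin{equation}\label{eq:double}
 \sum_v\mu(v)p(A(v))=\sum_{K\in\cQ}\sum_{v\in K}p(A(v)).
\end{equation}

\begin{lemma}\label{lem:entropy}
Let $M_1,M_2,\ldots$ be random variables. Suppose that, whenever $\mu(v)\geq\theta$, the set $A(v)$ is determined by $M_\theta$ and $(y(u))_{u<v}$. Then
\[
 \frac12\,\Ex\sum_v\mu(v)p(A(v))\leq\sum_{\theta\geq1}H(M_\theta)+(1+\ln k)\,\Ex\mu(U).
\]
\end{lemma}

\begin{proof}
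Fix $\theta$. The vertices with $\mu(v)\geq\theta$ form an initial segment $v_1<\cdots<v_n$ of the order. Let $N$ be the number of possible lists, and let
\[
 P_i=\bigl(M_\theta,L(v_1),y(v_1),\ldots,L(v_{i-1}),y(v_{i-1})\bigr).
\]
A value of $P_i$ fixes $A(v_i)$. Conditionally on it, apply~\eqref{eq:gibbs} to $L(v_i)$, with $g$ the indicator of the lists disjoint from $A(v_i)$. Since $1-(1-1/e)x\leq e^{-x/2}$ for $x\geq0$, averaging gives
\[
 H(L(v_i)\mid P_i)\leq\Prob(v_i\in U)+\ln N-\tfrac12\Ex p(A(v_i)).
\]
Together, $P_i$ and $L(v_i)$ determine whether $v_i\in U$, and in that case $y(v_i)\in L(v_i)$. Hence $H(y(v_i)\mid P_i,L(v_i))\leq\Prob(v_i\in U)\ln k$. The lists are independent and uniform, so by the chain rule
\[
 n\ln N\leq H(M_\theta)+\sum_{i=1}^n\Bigl(\ln N+(1+\ln k)\Prob(v_i\in U)-\tfrac12\Ex p(A(v_i))\Bigr).
\]
Cancel $n\ln N$ and sum over all positive integers $\theta$. Each vertex $v$ is counted $\mu(v)$ times.
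\end{proof}

\subsection{Completion of the proof}

Let $\zeta=1/(36k)$. We define the sets $A(v)$ in order, so that membership of the earlier vertices in each $U_c$ is already known. Put $c\in A(v)$ if
\begin{enumerate}[label=(\roman*)]
\item $v$ has no earlier neighbor in $U_c$, and
\item at most $\zeta\mu(v)$ flags at $v$ lie in bundles that contain no flag at an earlier vertex of $U_c$.
\end{enumerate}
Thus $A(v)$ is determined by $(y(u))_{u<v}$.

If $v\in U_c$, then $c\notin A(v)$, while (i) holds because $\phi$ is proper. So $v$ has flags in more than $\zeta\mu(v)$ bundles that contain no flag at an earlier vertex of $U_c$. These bundles are distinct for distinct $v\in U_c$. Therefore $\mu(U_c)\leq rQ/(\zeta d)$.

Let $e_c=\sum_K\max\{|K\cap A_c|-1,0\}$. If $v<w$ are in $K\cap A_c$, then by (i) for $w$, the flag $(K,v)$ is one of those counted in (ii). Hence $e_c\leq\zeta\mu(A_c)\leq\zeta(Q+e_c)$, and so $e_c\leq2\zeta Q$. The overlaps of all cliques thus sum to at most $2\zeta tQ\leq kQ/2$, and at least $Q/2$ cliques have overlap at most $k$. By Lemma~\ref{lem:share}, the sum in~\eqref{eq:double} is at least $Q/(4D)$. Lemma~\ref{lem:entropy}, with every $M_\theta$ constant, now gives
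\[
 \frac{Q}{8D}\leq(1+\ln k)\frac{trQ}{\zeta d}\leq324\,rk^3(1+\ln k)\frac Qd.
\]
This proves Theorem~\ref{thm:uniform}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The argument above loses a factor $1/\zeta$ for accuracy and a factor $\ln k$ for recording colors. We remove both losses in two stages. First we build very accurate containers, ignoring polynomial losses, and show that they meet almost all cliques. Then we reveal these containers on a random set of vertices of density $O(r/d)$. This settles most bundles, and the remaining ones are few enough to be handled as before.

Let $a$ be a sufficiently large absolute constant. All implied constants below are absolute and independent of $a$. We may assume that $d\geq16rD$. Set
\[
 s=ak,\qquad\zeta=s^{-25},\qquad R=s^{30},\qquad\eta=\frac1{ar^5\ln s},\qquad\sigma=\frac{16r}{d}.
\]
Then $s^{-7}\leq\eta\leq1/8$, $\zeta\leq\eta/2$ and $\sigma<1$.

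\subsection{Accurate containers}

Fix a color $c$. We build $F_c\subseteq I_c$ by scanning $I_c$ in order. Put $v$ into $F_c$ if more than $\zeta\mu(v)$ flags at $v$ lie in bundles that contain no flag at an earlier vertex of $F_c$. As before,
\begin{equation}\label{eq:F}
 \mu(F_c)\leq\frac{rQ}{\zeta d}.
\end{equation}
Call a flag $(K,v)$ \emph{covered} if its bundle contains a flag at some $u\in F_c$ with $u\leq v$. Let $B_c$ be the set of vertices $v$ that have no earlier neighbor in $F_c$ and at most $\zeta\mu(v)$ uncovered flags. Let
\[
 C_c=\{v\in B_c:\ v\text{ has no neighbor }u\in F_c\text{ with }\mu(u)\geq\mu(v)/R\}.
\]
Call a clique $K$ \emph{loose} if it has an uncovered flag $(K,v)$ with $v\in B_c$. These terms refer to the color $c$ under discussion.

\begin{lemma}\label{lem:containers}
The following statements hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $I_c\subseteq C_c\subseteq B_c$, and at most $\zeta rQ$ cliques are loose.
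\item Every clique with two vertices in $B_c$ is loose.
\item If $(K,v)$ is covered and $w\in(K-v)\cap C_c$, then $\mu(w)>R\mu(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex $v\in I_c$ has no neighbor in $F_c$. If $v\in F_c$, all its flags are covered, and otherwise at most $\zeta\mu(v)$ are uncovered. Also, there are at most $\zeta\mu(B_c)\leq\zeta rQ$ uncovered flags at vertices of $B_c$. This gives (P1).

Now let $(K,v)$ be covered. Then some $u\in F_c$ with $u\leq v$ is adjacent to all of $K-v$. So no vertex of $K$ later than $v$ lies in $B_c$, which gives (P2). If $w\in(K-v)\cap C_c$, then $\mu(v)\leq\mu(u)<\mu(w)/R$, which is (P3).
\end{proof}

Let $\tau(v)=c$ if $v\in F_c$, and let $\tau(v)=*$ if $v$ lies in no $F_c$. Apply~\eqref{eq:gibbs} with $g(*)=0$ and $g(c)=\ln(tD)$. This gives $H(\tau(v))\leq\Prob(\tau(v)\neq*)\ln(tD)+1/D$. By~\eqref{eq:Drange}, $\ln(tD)=O(k)$. Using~\eqref{eq:F} and $d\geq16rD$, we obtain
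\begin{equation}\label{eq:H}
 \cH:=\sum_v\mu(v)H(\tau(v))\leq\frac{trQ}{\zeta d}\ln(tD)+\frac{rQ}{D}\leq\frac{s^{29}Q}{D}.
\end{equation}

Write $C(v)=\{c:v\in C_c\}$, and let $\ell_c$ be the number of cliques disjoint from $C_c$.

\begin{lemma}\label{lem:deficit}
$\Ex\sum_c\ell_c=O(rk\ln s)\,Q$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:entropy} with the available sets $C(v)$. By (P1) we have $U=\varnothing$. We may take $M_\theta=(\tau(u):\mu(u)\geq\theta/R)$, and then $\sum_\theta H(M_\theta)\leq R\cH$. Thus
\[
 \Ex\sum_v\mu(v)p(C(v))\leq2R\cH\leq2s^{59}Q/D.
\]
If $K$ is loose for no color, let $\ell(K)$ be the number of colors $c$ with $K\cap C_c=\varnothing$. Otherwise let $\ell(K)=0$. In the first case $K$ has overlap zero by (P2). So Lemma~\ref{lem:share} and~\eqref{eq:double} give
\[
 \Ex\sum_{K\in\cQ}\exp\Bigl(\frac{\ell(K)}{8rk}\Bigr)\leq(1+4s^{59})Q.
\]
By Jensen's inequality, $\Ex\sum_K\ell(K)=O(rk\ln s)Q$. At most $t\zeta rQ$ cliques are loose for some color, and they contribute at most $t^2\zeta rQ\leq Q$ to $\sum_c\ell_c$.
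\end{proof}

\subsection{Leaders and available colors}

Let $S_1$ and $S_2$ be random vertex sets, each containing every vertex independently with probability $\sigma$. They are independent of each other and of $L$. From now on, expectations include these choices.

We define families $\cQ=\cQ_0\supseteq\cQ_1\supseteq\cQ_2$ in turn. For $i\in\{1,2\}$, the \emph{$i$-leader} of a bundle is the earliest $u\in S_i$, if any, such that the bundle contains a flag $(K,u)$ with $K\in\cQ_{i-1}$. A flag $(K,v)$ is \emph{$i$-ready} if $K\in\cQ_{i-1}$ and its bundle has an $i$-leader $u\leq v$. A vertex is \emph{ready} if at least half of its flags are $1$-ready. Let $\cQ_1$ consist of the cliques whose flags are all $1$-ready and whose vertices are all ready. Let $\cQ_2$ consist of the cliques whose flags are all $2$-ready.

Condition on $\cQ_{i-1}$, which is independent of $S_i$. In each bundle, the expected number of flags of $\cQ_{i-1}$ that are not $i$-ready is at most $\sum_{j\geq1}(1-\sigma)^j\leq1/\sigma$. Over all bundles it is at most $Q/16$. The number of cliques containing a vertex that is not ready is at most twice the number of flags that are not $1$-ready. Hence
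\begin{equation}\label{eq:Q2}
 \Ex|\cQ_2|\geq Q-\frac{3Q}{16}-\frac{Q}{16}=\frac{3Q}{4}.
\end{equation}

We now define new sets $A(v)$ in order, and with them $A_c$, $U$ and $U_c$. A color $c$ is \emph{blocked at $v$} if $v$ has an earlier neighbor in $U_c$, or a neighbor $u\in F_c$ with $\mu(u)\geq R\mu(v)$. An $i$-ready flag $(K,v)$ is \emph{$i$-cleared} for $c$ if at least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $K$ has a vertex $w\in B_c$ with $\mu(w)\geq R\mu(v)$.
\item Its bundle contains a flag at a vertex of $U_c$ earlier than $v$.
\item The $i$-leader of its bundle lies in $C_c$.
\end{enumerate}
Put $c\in A(v)$ if $c$ is not blocked at $v$ and, for each $i\in\{1,2\}$, at most $\eta\mu(v)$ of the $i$-ready flags at $v$ are not $i$-cleared for $c$.

We record one consequence of these definitions.
\begin{enumerate}[label=(P\arabic*),start=4]
\item If $v\in A_c$ and $(K,v)$ satisfies (a), then $K$ is loose.
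\end{enumerate}
Indeed, if $(K,w)$ were covered, some $u\in F_c$ with $\mu(u)\geq\mu(w)\geq R\mu(v)$ would be adjacent to $v$. This would block $c$ at $v$.

\begin{lemma}\label{lem:U}
For every color $c$ we have $\mu(U_c)\leq rQ/(\eta d)$. Moreover,
\[
 \Ex\mu(U)=O(ar^8k\ln^2s)\,\frac Qd.
\]
\end{lemma}

\begin{proof}
Let $v\in U_c$. Then $c\notin A(v)$, and $c$ is not blocked at $v$ because $\phi$ is proper. So for some $i$, more than $\eta\mu(v)$ flags at $v$ are $i$-ready but not $i$-cleared. Since (b) fails for these flags, their bundles are distinct for distinct $v\in U_c$. This proves the first bound.

Since $v\in B_c$ and $\zeta\leq\eta/2$, at least $\eta\mu(v)/2$ of these flags are covered. Let $(K,v)$ be one of them. By (P3) and the failure of (a), the face $K-v$ is disjoint from $C_c$. By the failure of (c), the $i$-leader $u$ is not in $C_c$. So the bundle contains a flag $(K',u)$ with $u\in S_1\cup S_2$ and $K'\cap C_c=\varnothing$. Given $L$, the expected number of such flags is at most $2\sigma r\ell_c$. Therefore
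\[
 \Ex\mu(U)\leq\frac{4\sigma r}{\eta}\,\Ex\sum_c\ell_c,
\]
and Lemma~\ref{lem:deficit} completes the proof.
\end{proof}

\subsection{The overlap of the available sets}

\begin{lemma}\label{lem:overlap}
With respect to the sets $A(v)$, the expected sum of the overlaps of the cliques in $\cQ_2$ is $O(kQ/a)$.
\end{lemma}

\begin{proof}
Fix a color $c$. We count the cliques of $\cQ_2$ that have at least two vertices in $A_c$. Call a $1$-ready flag $(K,v)$ \emph{conflicting} if $K-v$ meets $C_c$. Call it \emph{false} if, in addition, $v\in A_c$ and the flag is $1$-cleared for $c$.

\medskip\noindent
\textbf{Step 1.} The expected number of false flags is $O(r^3\zeta/\eta)Q$.

\medskip
Let $(K,v)$ be false, and choose $w\in(K-v)\cap C_c$. If (a) holds, then $K$ is loose by (P4). There are at most $\zeta r^2Q$ flags of this kind.

Suppose that (a) fails and (b) holds. Then the bundle contains a flag $(K',v')$ with $v'\in U_c$ and $v'<v$. As $w\in K'-v'$ and $\mu(w)<R\mu(v)\leq R\mu(v')$, this flag is uncovered by (P3). Since $U_c\subseteq B_c$, Lemma~\ref{lem:U} shows that at most $\zeta rQ/(\eta d)$ flags at vertices of $U_c$ are uncovered. A bundle has at most $2d$ flags, so this case accounts for at most $2\zeta rQ/\eta$ false flags.

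Finally suppose that (c) holds, with $1$-leader $u$. The clique $K-v+u$ contains $u,w\in C_c$, so it is loose by (P2). Looseness depends only on $L$. Hence the expected number of flags $(K',u)$ with $K'$ loose and $u\in S_1$ is at most $\sigma\zeta r^2Q$. Multiplying by $2d$ gives $32r^3\zeta Q$. Adding the three bounds completes this step.

\medskip\noindent
\textbf{Step 2.} Locating the vertices of $A_c\setminus C_c$.

\medskip
Let $W_c$ be the set of ready vertices $v\notin C_c$ that have at most $2\eta\mu(v)$ conflicting flags. This set depends only on $L$ and $S_1$. Each $v\in W_c$ has at least $(1/2-2\eta)\mu(v)\geq\mu(v)/4$ flags that are $1$-ready and not conflicting. The cliques of these flags are disjoint from $C_c$. Hence
\begin{equation}\label{eq:W}
 \mu(W_c)\leq4r\ell_c.
\end{equation}
Call a clique \emph{mixed} if it belongs to $\cQ_1$ and meets both $W_c$ and $C_c$. A mixed clique has a conflicting flag at a vertex of $W_c$, so there are at most $2\eta\mu(W_c)$ mixed cliques.

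Call a ready vertex in $A_c\setminus(C_c\cup W_c)$ \emph{exceptional}. Such a vertex $v$ has more than $2\eta\mu(v)$ conflicting flags, of which at most $\eta\mu(v)$ are not $1$-cleared. So it has more than $\eta\mu(v)$ false flags. By Step~1 and (P1), the expected number of cliques that are loose or contain an exceptional vertex is
\[
 O(r^3\zeta/\eta^2)Q=O(s^{-8})Q.
\]

\medskip\noindent
\textbf{Step 3.} Counting the remaining cliques.

\medskip
Let $K\in\cQ_2$ have at least two vertices in $A_c$. Suppose that $K$ is neither loose nor mixed, and has no exceptional vertex. All vertices of $K$ are ready, so $K\cap A_c\subseteq C_c\cup W_c$. By (P2), $K$ has at most one vertex in $C_c$, so it meets $W_c$. As it is not mixed, it misses $C_c$. Thus $K$ contains vertices $v<w$ of $A_c\cap W_c$.

The flag $(K,v)$ is $2$-ready. At most $\eta\mu(W_c)$ cliques arise with this flag not $2$-cleared, so suppose that it is $2$-cleared. Condition (a) is excluded by (P4). Condition (b) would block $c$ at $w$. Hence the $2$-leader $u$ of its bundle lies in $C_c$. By the definition of a $2$-leader, $K'=K-v+u$ belongs to $\cQ_1$. It contains $w\in W_c$ and $u\in C_c$, so it is mixed.

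The family of mixed cliques is determined by $L$ and $S_1$, and is therefore independent of $S_2$. Given $L$ and $S_1$, the expected number of flags $(K',u)$ with $K'$ mixed and $u\in S_2$ is at most $\sigma r\cdot2\eta\mu(W_c)$. Each such flag accounts for at most $2d$ cliques $K$. This case therefore contributes $O(r^2\eta)\mu(W_c)$ in conditional expectation.

By Steps~2 and~3 and~\eqref{eq:W}, the expected number of cliques of $\cQ_2$ with at least two vertices in $A_c$ is $O(r^3\eta\,\Ex\ell_c+s^{-8}Q)$. The color $c$ adds at most $r$ to the overlap of each of them. Summing over $c$ and using Lemma~\ref{lem:deficit}, we bound the expected total overlap by
\[
 O\bigl(r^5\eta k\ln s+rts^{-8}\bigr)Q=O(kQ/a).\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

Since $a$ is large, Lemma~\ref{lem:overlap} shows that on average at most $Q/4$ cliques of $\cQ_2$ have overlap greater than $k$. By~\eqref{eq:Q2}, on average at least $Q/2$ cliques have overlap at most $k$. Lemma~\ref{lem:share} and~\eqref{eq:double} give
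\begin{equation}\label{eq:gain}
 \Ex\sum_v\mu(v)p(A(v))\geq\frac{Q}{4D}.
\end{equation}

Condition on $S_1$ and $S_2$. This fixes the leaders and the $i$-ready flags, and does not change the distribution of $L$. Let $M_\theta$ consist of
\[
 \bigl(\tau(u):\mu(u)\geq R\theta\bigr)
 \quad\text{and}\quad
 \bigl(C(u):u\in S_1\cup S_2,\ \mu(u)\geq\theta\bigr).
\]
We check the hypothesis of Lemma~\ref{lem:entropy}. Let $\mu(v)\geq\theta$. Membership of a vertex $w$ in $B_c$ is determined by $(\tau(u))_{u\leq w}$. So the first part of $M_\theta$ decides (a) for the flags at $v$, and together with $(y(u))_{u<v}$ it decides which colors are blocked at $v$. Condition (b) is decided by $(y(u))_{u<v}$. The $i$-leader of an $i$-ready flag at $v$ is not later than $v$, so the second part of $M_\theta$ decides (c).

Each $C(u)$ is a subset of $X$ and so has entropy at most $t$. Hence
\[
 \sum_{\theta\geq1}H(M_\theta)\leq\frac{\cH}{R}+t\,\mu(S_1\cup S_2).
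\]
Apply Lemma~\ref{lem:entropy} and average over $S_1$ and $S_2$. By~\eqref{eq:gain}, \eqref{eq:H} and Lemma~\ref{lem:U},
\begin{align*}
 \frac{Q}{8D}
 &\leq\frac{Q}{sD}+2\sigma trQ+(1+\ln k)\,\Ex\mu(U)\\
 &\leq\frac{Q}{sD}+O\bigl(r^2k^2+ar^8k\ln^3s\bigr)\frac Qd.
\end{align*}
Since $s\geq16$, we conclude that $d=O(r^2k^2+ar^8k\ln^3(ak))D$. As $a$ is an absolute constant and $r\leq2q$, this is $O(q^8k^2D)$. Theorems~\ref{thm:uniform} and~\ref{thm:main} now rest only on Lemma~\ref{lem:share}.

\subsection{Proof of Lemma~\ref{lem:share}}\label{subsec:array}

We first prove a statement about arrays. It extends to unequal parts the array lemma of~\cite{FX}, and it has a multiplicative error.

\begin{lemma}\label{lem:array}
Let $x_{ij}\in[0,1]$ for $0\leq i\leq q$ and $j\in[q]$. Suppose that $\sum_ix_{ij}\leq1+\xi_j$ for each $j$, where $\xi_j\geq0$ and $\sum_jk_j\xi_j\leq1/4$. Then some $i$ satisfies
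\[
 \prod_{j=1}^q(1-x_{ij})^{k_j}\geq\frac1{2D}.
\]
\end{lemma}

\begin{proof}
Let $\pi_j=(2D)^{-1/k_j}$. By~\eqref{eq:Drange}, $\pi_j<D^{-1/k_j}\leq1/2$, so $\pi_j+\xi_j<1$. The function $g_j(x)=-k_j\ln(1-x)$ is increasing and convex on $[0,1)$. It satisfies $g_j(0)=0$ and $g_j(1-\pi_j)=\ln(2D)$. Put $z_{ij}=\min\{x_{ij},1-\pi_j\}$.

We claim that each column satisfies
\begin{equation}\label{eq:column}
 \sum_{i=0}^qg_j(z_{ij})\leq\ln(2D)+g_j(\pi_j+\xi_j).
\end{equation}
If two entries lie strictly between $0$ and $1-\pi_j$, move mass from the smaller to the larger until one of them reaches an endpoint. By convexity, this does not decrease the left side. So we may assume that at most one entry lies strictly between the endpoints. If no entry equals $1-\pi_j$, then at most one is nonzero, and~\eqref{eq:column} is clear. If some entry equals $1-\pi_j$, the others sum to at most $\pi_j+\xi_j$. Then~\eqref{eq:column} follows because $g_j$ is superadditive.

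Suppose that the lemma fails. Then $\sum_jg_j(z_{ij})\geq\ln(2D)$ for every $i$, whether or not an entry of row $i$ was truncated. Summing over the $q+1$ rows and comparing with~\eqref{eq:column} for the $q$ columns, we get
\[
 \prod_j(1-\pi_j-\xi_j)^{k_j}\leq\frac1{2D}.
\]
However, $1-\pi_j-\xi_j>(1-D^{-1/k_j})(1-2\xi_j)$. By~\eqref{eq:D}, the product therefore exceeds $D^{-1}(1-2\sum_jk_j\xi_j)\geq1/(2D)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:share}]
Let $n_j=|X_j|-k_j=8kk_j$ and $b_{ij}=\min\{1,|Y_i\cap X_j|/n_j\}$. Drawing the colors of a list one at a time shows that
\[
 p(Y_i)\geq\prod_j(1-b_{ij})^{k_j}.
\]
Let $o_j$ be the overlap of the sets $Y_i\cap X_j$, and let $w_j$ be the number of colors of $X_j$ in none of them. Then $\sum_jo_j\leq k$, $\sum_jw_j=\ell$, and $\sum_i|Y_i\cap X_j|=|X_j|-w_j+o_j$. Since $w_j\leq|X_j|<rn_j$, we may define $x_{ij}\in[0,1]$ by
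\[
 1-x_{ij}=(1-b_{ij})\Bigl(1-\frac{w_j}{rn_j}\Bigr).
\]
Then $x_{ij}\leq b_{ij}+w_j/(rn_j)$. Hence $\sum_ix_{ij}\leq1+\xi_j$ with $\xi_j=(k_j+o_j)/n_j$, and $\sum_jk_j\xi_j\leq2k/(8k)=1/4$. For the row $i$ given by Lemma~\ref{lem:array},
\[
 \frac1{2D}\leq p(Y_i)\prod_j\Bigl(1-\frac{w_j}{rn_j}\Bigr)^{k_j}
 \leq p(Y_i)\exp\Bigl(-\frac{\ell}{8rk}\Bigr).\qedhere
\]
\end{proof}

\end{document}
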